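\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\label}
\def\al{\alpha}
\def\s{\sigma}
\def\n{\nabla}
\def\w{\wedge}
\def\vt{\vartheta}

\begin{document}
\title{Antisymmetric tensor field on a rotating charged $AdS_5$ black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the first-order equation of a massive antisymmetric tensor field on
the general non-extremal rotating charged black hole of minimal
five-dimensional gauged supergravity. The variables separate for any mass when
the charge-to-mass ratio has its supergravity value, and the angular modes are
complete. This determines the retarded two-point function of the dual operator
in ${\cal N}=4$ super Yang-Mills theory at finite temperature, with two angular
velocities and an $R$-charge chemical potential, in terms of an explicit
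recursion. In empty $AdS_5$ the same equations reproduce the known vacuum
correlator.
\end{abstract}

The AdS/CFT correspondence \cite{M,GKP,W} expresses the correlation functions
of strongly coupled ${\cal N}=4$ super Yang-Mills theory at large $N$ through
solutions of $IIB$ supergravity. The reduction on $S^5$ contains complex
two-forms with first-order field equations \cite{KRN}. Such a field of mass $m$
is dual to a chiral antisymmetric tensor operator ${\cal O}$ of dimension
$2+m$. Arutyunov and Frolov \cite{AF} showed that one chirality of its boundary
value is the source and the other is the conjugate momentum, and they computed
the vacuum two-point function of ${\cal O}$. Propagators and further vacuum
correlators of massive forms were obtained in \cite{lYi,BNV}.

At finite temperature $AdS_5$ is replaced by a black hole. Exact thermal
correlators are known for scalar operators \cite{DGILZ}, also with rotation or
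charge \cite{BM}, and for conserved currents in static states \cite{JR}. With
rotation the first difficulty is to separate variables. This has been done for
spinors \cite{Wu}, for massless and massive vectors \cite{L1,FKKS,C}, for
massless forms \cite{L2}, and recently for spin two \cite{GSW} and for the
coupled metric, vector and scalar perturbations of five-dimensional
supergravity \cite{Z,GE}. A massless two-form in five dimensions is dual to a
vector, but a massive one is not, and these results do not cover it. To our
knowledge its equation has not been separated even on the neutral Kerr-$AdS_5$
background.

In this note we separate it on the black hole of Chong, Cveti\v c, L\"u and
Pope \cite{CCLP}, with arbitrary mass, charge and two angular momenta. The
solution is given by (\ref{sol}). We then show that the separated modes form a
basis of boundary sources and derive the retarded two-point function
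(\ref{main}). The form of the solution was suggested by the exterior product of
two vector polarizations of \cite{L1,FKKS}, cf.\ \cite{L2}. Two-component
separated equations, commuting angular operators and a flux argument for
uniqueness also occur, for other fields, in \cite{Z}.

We set the $AdS$ radius to one and consider the action
\be
S=-\int\left(i\bar B\w(d-imA\w)B+m\,\bar B\w *B\right),\qquad m>0,
\ee
where $A$ is the background gauge field. The equation of motion is
\be\la{eq}
dB-imA\w B=im*B .
\ee
For $A=0$ this is the equation of \cite{AF}. Negative $m$ is reached by complex
conjugation.

It is convenient to solve (\ref{eq}) on a wider class of metrics, symmetric in
the radial and polar coordinates:
\be\la{met}
ds^2=\Delta\Big(\frac{dx^2}{X}+X\al_x^2\Big)
-\Delta\Big(\frac{dy^2}{Y}+Y\al_y^2\Big)+x^2y^2\vt^2,\qquad \Delta=x^2-y^2,
\ee
$$
\al_x=\frac{d\psi_0+y^2d\psi_1}{\Delta},\qquad
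\al_y=-\frac{d\psi_0+x^2d\psi_1}{\Delta},\qquad
\vt=d\chi-\frac{\gamma_x}{x^2}\al_x-\frac{\gamma_y}{y^2}\al_y .
$$
Here $X,\gamma_x$ are arbitrary functions of $x$, and $Y,\gamma_y$ of $y$. Put
$\s_x=dx\w\al_x$ and $\s_y=dy\w\al_y$. Since $\al_x+\al_y=-d\psi_1$ and
$x^2\al_x+y^2\al_y=d\psi_0$, we have
\be\la{da}
d\al_x=-d\al_y=-\frac{2}{\Delta}(x\s_x+y\s_y).
\ee
Let $\tilde *$ be the Hodge operator for the volume form
$-\Delta^2xy\,\vt\w\s_x\w\s_y$. The equation that we shall separate is
\be\la{eq1}
dB+m{\cal A}\w B=m\,\tilde *B,\qquad {\cal A}=\gamma_x\al_x+\gamma_y\al_y .
\ee

The black hole with parameters $M,Q$ and $|a|,|b|<1$, in the form of
eqs.\ (20)--(22) of \cite{Wu}, is the case
\begin{gather}
x=ir,\qquad y^2=a^2\cos^2\theta+b^2\sin^2\theta,\qquad
\gamma_x=i(ab+Q),\qquad \gamma_y=iab,\nonumber\\
r^2X={\cal P}(r^2)=(r^2+a^2)(r^2+b^2)(r^2+1)+Q^2+2abQ-2Mr^2,\la{bh}\\
y^2Y=(1-y^2)(a^2-y^2)(y^2-b^2),\nonumber\\
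\psi_0=t-a^3\varphi_1-b^3\varphi_2,\qquad \psi_1=a\varphi_1+b\varphi_2,\qquad
\chi=-i(b\varphi_1+a\varphi_2).\nonumber
\end{gather}
The angles of period $2\pi$ are $\phi_1=(1-a^2)(a^2-b^2)\varphi_1$ and
$\phi_2=(1-b^2)(b^2-a^2)\varphi_2$. We assume $a^2\neq b^2$ for now and remove
this restriction later. The gauge field is $A=-Q\al_x$, which is $2/\sqrt3$
times that of \cite{Wu}. For the orientation
$dt\w dr\w d\theta\w d\phi_1\w d\phi_2$ one has $\tilde *=i*$. Also
${\cal A}=-iA$ up to a closed form, which can be absorbed in the phase of $B$.
Thus (\ref{eq1}) becomes (\ref{eq}). For $m=1$ it is the linearized equation of
the two-form of Romans supergravity, a consistent truncation of the $IIB$
theory \cite{LPT}.\footnote{See eqs.\ (2.8), (2.12) and (2.15) of \cite{GV},
whose two-form is $\bar B$. The sign and size of the charge are fixed there by
$d*dA=-dA\w dA$, that is, by $d\tilde *d{\cal A}=d{\cal A}\w d{\cal A}$. This
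holds for constant $\gamma_x,\gamma_y$, because
$d{\cal A}=(\gamma_x-\gamma_y)d\al_x$ and, by (\ref{st}) below,
$\tilde *d\al_x=-\vt\w d(x^2\al_x)=\vt\w d(y^2\al_y)$.}

We look for solutions of (\ref{eq1}) of the form
$$
B=e^{q\chi+ik_0\psi_0+ik_1\psi_1}\,(B_2+\vt\w B_1),
$$
where $B_1,B_2$ are built from $dx,\al_x,dy,\al_y$ with coefficients depending
on $x,y$. The exponential and the gauge field combine into
\be\la{ph}
q\,d\chi+ik_0d\psi_0+ik_1d\psi_1+m{\cal A}=q\vt+iw_x\al_x+iw_y\al_y,
\ee
where
$$
w_x=e_x\kappa_x-\Lambda,\qquad e_x=q+mx^2,\qquad
\kappa_x=\frac{k_0}{m}-\frac{i\gamma_x}{x^2},\qquad
\Lambda=k_1+\frac{k_0q}{m},
$$
and similarly for $y$. In this notation
\be\la{dt}
d\vt=-i\left(\kappa_x'\s_x+\kappa_y'\s_y+(\kappa_x-\kappa_y)d\al_x\right).
\ee
With $D=d+(iw_x\al_x+iw_y\al_y)\w$, eq.\ (\ref{eq1}) splits into
\begin{align}
DB_1&=(q-mxy*_4)B_2,\la{I}\\
DB_2+d\vt\w B_1&=\frac{m}{xy}*_4B_1,\la{II}
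\end{align}
where $*_4$ acts in the four directions orthogonal to $\vt$. For a combination
$\eta_x$ of $dx/X$ and $i\al_x$, let $\eta_x^\vee$ denote the result of
exchanging these two forms, and similarly for $y$. Then
\be\la{star}
*_4\s_x=-\s_y,\qquad *_4(\eta_x\w\eta_y)=\eta_x^\vee\w\eta_y^\vee,\qquad
*_4\eta_x=i\Delta\,\eta_x^\vee\w\s_y .
\ee

Now choose two separation constants $\lambda,\nu$ with
\be\la{ln}
\lambda\nu=\Lambda ,
\ee
and let $R(x),U(x)$ solve the system (the index $x$ is suppressed)
\be\la{ode}
\begin{aligned}
XR'&=eP+\lambda xW, &\qquad P&=(eU-\nu R)/x,\\
XU'&=\nu P+\kappa xW+XR/x, &\qquad W&=\kappa R-\lambda U .
\end{aligned}
\ee
From (\ref{ln}) we get $wR=eW+\lambda xP$ and $wU=\nu W+\kappa xP$.
Differentiating $W$ and $xP$ gives
$$
W'-\frac{wP}{X}=\Big(\kappa'-\frac{\lambda}{x}\Big)R,\qquad
(xP)'-\frac{wxW}{X}=2mxU+\frac{eR}{x}.
$$
Introduce $D_x=d+iw\al_x\w$ and the one-forms
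$$
p=P\frac{dx}{X}+iW\al_x,\qquad n=xp^\vee=x\Big(W\frac{dx}{X}+iP\al_x\Big).
$$
The preceding relations become
\be\la{id}
\begin{aligned}
D_xR&=ep+\lambda n, &\quad D_xp&=i(\kappa'-\lambda/x)R\,\s_x+iW\,d\al_x,\\
D_xU&=\nu p+\kappa n+R\,dx/x, &\quad D_xn&=i(2mxU+eR/x)\s_x+ixP\,d\al_x .
\end{aligned}
\ee
Let $R_y,U_y$ solve the same system in $y$, with the same $\lambda,\nu$. We
claim that (\ref{eq1}) is solved by
\be\la{sol}
\begin{aligned}
B_1&=R_yn_x+R_xn_y,\\
B_2&=p_x\w n_y+p_y\w n_x+iR_xR_y\Big(\frac{\s_x}{x}+\frac{\s_y}{y}\Big)
+i(U_xR_y-U_yR_x)\,d\al_x .
\end{aligned}
\ee

To check (\ref{I}) we apply (\ref{id}). The terms with explicit $\lambda$ and
$\nu$ cancel, leaving
$$
DB_1=e_x\,p_x\w n_y+iR_xR_y\frac{e_x\s_x}{x}
+iU_xR_y(2mx\s_x+e_x\,d\al_x)+(x\leftrightarrow y).
$$
This equals $(q-mxy*_4)B_2$, because (\ref{da}) and (\ref{star}) give
\be\la{st}
\begin{gathered}
-xy*_4(p_y\w n_x)=x^2p_x\w n_y,\qquad -xy*_4\frac{\s_y}{y}=x\s_x,\\
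-xy*_4d\al_x=2x\s_x+x^2d\al_x .
\end{gathered}
\ee
By the symmetry $x\leftrightarrow y$, it suffices to check the part of
(\ref{II}) of the form $i\eta_x\w\s_y$. Put $f=2y/\Delta$, so that
$d\s_x=f\,dx\w\s_y$. The four terms of $B_2$ and the term $d\vt\w B_1$
contribute to $\eta_x$, in this order,
\begin{align*}
&-\left(2myU_y+e_yR_y/y+fyP_y\right)p_x,\\
&\left((\kappa_y'-\lambda/y)R_y+fW_y\right)n_x,\\
&R_y(e_xp_x+\lambda n_x)/y+fR_xR_y\,dx/x,\\
&-fR_y(\nu p_x+\kappa_xn_x+R_x\,dx/x)+fU_y(e_xp_x+\lambda n_x),\\
&-\left(\kappa_y'-f(\kappa_x-\kappa_y)\right)R_yn_x .
\end{align*}
The terms with $dx/x$ cancel, and those with $n_x$ cancel by the definition of
$W_y$. Since $e_x-e_y=m\Delta$, the rest adds up to $m\Delta R_yp_x/y$. By
(\ref{star}) this is the contribution of the right-hand side of (\ref{II}),
and the claim is proved.

We return to the black hole and take
$B\propto e^{-i\omega t+ij_1\phi_1+ij_2\phi_2}$ with real $\omega$. The one-form
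(\ref{ph}) is now $i(-\omega dt+j_1d\phi_1+j_2d\phi_2-mA)$. With
$J_1=(1-a^2)j_1$ and $J_2=(1-b^2)j_2$, comparison of coefficients gives
\be\la{par}
\begin{gathered}
q=bJ_1+aJ_2-ab\,\omega,\qquad
\kappa_x=-\frac{\omega}{m}-\frac{ab+Q}{r^2},\qquad
\kappa_y=-\frac{\omega}{m}+\frac{ab}{y^2},\\
m\Lambda=(J_1+mb-\omega a)(J_2+ma-\omega b)-J_1J_2 .
\end{gathered}
\ee

To obtain a correlator we must know that the regular solutions (\ref{sol})
account for all boundary sources. For this purpose we interpret the angular
system as a spectral problem on $S^3$. Define the smooth one-forms
$$
\rho_1=\frac{\sin^2\theta\,d\phi_1}{1-a^2},\quad
\rho_2=\frac{\cos^2\theta\,d\phi_2}{1-b^2},\quad
\tau_0=-a\rho_1-b\rho_2,\quad u=-b\rho_1-a\rho_2,
$$
and put $\tau=dt+\tau_0$, $\al=-d\psi_1$, $\beta=u/y^2$. Then
\be\la{fr}
\al_x=-\frac{\tau}{r^2+y^2},\qquad \al_y=\al-\al_x,\qquad
\vt=-i\beta-i(\kappa_x-\kappa_y)\al_x .
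\ee
The boundary metric $\lim r^{-2}ds^2=-\tau^2+h$ is conformal to the standard
one on $\mathbb R\times S^3$. Here
$$
h=\frac{dy^2}{Y}+Y\al^2+y^2\beta^2
=\frac{d\theta^2}{1-y^2}+\rho_1d\phi_1+\rho_2d\phi_2+\tau_0^2
$$
is a smooth metric on $S^3$. Denote by $\star$ its Hodge operator for the
volume form $y\,dy\w\al\w\beta$. On one-forms $E$ on $S^3$ we define
\be\la{LN}
LE=\star\n E,\qquad V[E]=\frac{\star\n\star E}{2im},\qquad
NE=i\n V[E]-i\star(v\w E),
\ee
where $\n=d+i(\omega\tau_0-mu)\w$ and
$$
v=y^2\kappa_y\beta+Y\al
=\tau_0-\frac{\omega}{m}u+(a^2-b^2)(a\cos^2\theta\,\rho_1-b\sin^2\theta\,\rho_2).
$$
Both $L$ and $N$ are symmetric differential operators with smooth coefficients.

Write $E=e^{ij_1\phi_1+ij_2\phi_2}(iP\,dy/Y-W\al+S\beta)$ with arbitrary
functions $P,W,S$ of $y$. In this paragraph the index $y$ and the phase factor
are suppressed. The limit $r\to\infty$ of (\ref{ph}) shows that $\n$ acts as
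$d+(iw\al-ie\beta)\w$. Using $d\al=0$ and $d\beta=\kappa'dy\w\al$, we find
\be\la{comp}
\begin{aligned}
L:\ (P,W,S)&\mapsto\Big(\frac{wS-eW}{y},\ \frac{YS'-eP}{y},\
y\big(\kappa'S-W'+\frac{wP}{Y}\big)\Big),\\
N:\ (P,W,S)&\mapsto\Big(YV'-\kappa yW-\frac{YS}{y},\ wV-\kappa yP,\ eV-yP\Big),\\
2myV&=(yP)'-\frac{wyW}{Y}-\frac{eS}{y}.
\end{aligned}
\ee
Since $w'-e\kappa'=2my\kappa$, the first and last lines give
$V[LE]=\kappa S-W$. Inserting this in the second line, we obtain
$NLE=(e\kappa-w)E$. Together with the adjoint relation, this says that for
fixed $j_1,j_2$
\be\la{NL}
NL=LN=\Lambda .
\ee

The operator $H=L^2-2mN$ has the principal part of the Hodge Laplacian, so it
is elliptic and self-adjoint. Its eigenspaces are finite-dimensional, consist
of smooth forms, and span all square-integrable one-forms. By (\ref{NL}), $L$
and $N$ act on each of them as commuting Hermitian matrices. Hence {\it there is
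an orthonormal basis of smooth one-forms $E_I$ with definite $j_1,j_2$ and}
\be\la{basis}
LE_I=\lambda_IE_I,\qquad NE_I=\nu_IE_I,\qquad \lambda_I\nu_I=\Lambda,
\qquad \lambda_I,\nu_I\in\mathbb R .
\ee
For such a form, $V[LE]=\kappa S-W$ and the last component of $NE=\nu E$ give
$W=\kappa S-\lambda V$ and $yP=eV-\nu S$. The second component of
$LE=\lambda E$ and the first of $NE=\nu E$ are then the two differential
equations (\ref{ode}), with $(R_y,U_y)=(S,V)$. Thus every $E_I$ gives a
solution of the angular system.

From now on $R,U$ denote the radial functions, and $S=u\cdot E$ and $V=V[E]$
include the angular phase. By (\ref{fr}) and $NE=\nu E$, the solution
(\ref{sol}) takes the form
\begin{align}
e^{i\omega t}B={}&p_x\w\big(\star(u\w E)-(y\,dy\cdot E)\al_x\big)
-i\big(E+(\kappa_xS-\lambda V)\al_x\big)\w n_x\nonumber\\
&+iR\Big(\star E+\al_x\w\big(\n V+i\nu E-\kappa_x\star(u\w E)\big)\Big)
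\la{glob}\\
&+iRS\,\s_x/x+i(US-RV)\,d\al_x,\nonumber
\end{align}
where the dot is contraction with $h$. Every term is smooth on $S^3$, including
the axes of rotation.

Consider next the radial system. For $\Psi=(R,U)^T$ and $s=r^2$ it reads
\be\la{rad}
2{\cal P}(s)\frac{d\Psi}{ds}={\cal M}(s)\Psi,\qquad
{\cal M}=\begin{pmatrix}\lambda K-\nu e& e^2+\lambda^2s\\[2pt]
({\cal P}-K^2)/s-\nu^2&\ \nu e-\lambda K\end{pmatrix},
\ee
with $e=q-ms$ and $K=ab+Q+\omega s/m$. Because ${\cal P}(0)=K(0)^2$, the matrix
${\cal M}$ is a real traceless polynomial of degree two. For a non-extremal
black hole the roots of ${\cal P}$ satisfy $s_0<0\le s_-<s_+=r_+^2$. So
(\ref{rad}) is a Fuchsian system with four singular points. At infinity it has
two real solutions $\Psi_\pm\simeq r^{\pm m}(1,\pm1/m)^T$.

At large $r$ the pull-back of (\ref{glob}) to a surface of constant $r$ is
$iR\star E+mU\,E\w\tau$, up to terms of relative order $r^{-2}$. Hence
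$\Psi_\pm$ give fields that behave as $r^{\pm m}e^{-i\omega t}B^\pm[E]$, where
\be\la{pm}
B^\pm[E]=i\star E\pm E\w\tau .
\ee
These are the two chiralities of a boundary two-form, and every form of the
first chirality equals $B^+[E]$ for a unique $E$. As in \cite{AF}, $B^+$ is the
source and $B^-$ the response. By (\ref{basis}), the separated modes supply a
complete set of sources.

The higher terms in the expansion of the field built on $\Psi_+$ are
differential expressions in $E$, multiplied by polynomials in
$\lambda,\nu,\omega,j_1,j_2$; see the recursion (\ref{rec}) below. Since
$\lambda$ and $\nu$ are eigenvalues of differential operators, these terms are
local in the source. They contain the power $r^{-m}$ only for integer $m$, and
then they contribute contact terms. Therefore the solution $\Psi_++g\Psi_-$
describes the response $gB^-[E]$ to the source $B^+[E]$.

The constant $g$ is fixed by the real-time prescription \cite{SS,IL}, which
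requires $B$ to be smooth on the future horizon. Ingoing coordinates are
obtained by $r$-dependent shifts of $t,\phi_1,\phi_2$ that replace $\al_x$ by
$\al_x'=\al_x-dr/X$ and leave $\al_y,\vt$ unchanged. The regular gauge is
$A=-Q\al_x'$. By (\ref{ph}), these changes multiply $\Psi$ by
$\exp(i\int w_xdr/X)$. The only possible poles in (\ref{sol}) then come from
$$
p_x=iW_x\al_x'+i(P_x+W_x)\frac{dr}{X},\qquad
n_x=ixP_x\al_x'+ix(P_x+W_x)\frac{dr}{X}.
$$
So $B$ is regular if the rescaled $\Psi$ is smooth and its value at $r_+$ is
annihilated by $x(P_x+W_x)$, that is, by the linear form
\be\la{pi}
\Pi(R,U)=(e-i\lambda r_+)\,U-(\nu+iK/r_+)\,R,
\ee
where $e$ and $K$ are taken at $s_+$.

From (\ref{par}) one finds $r_+^2w_x(r_+)={\cal Z}\varpi$, where
${\cal Z}=(r_+^2+a^2)(r_+^2+b^2)+abQ>0$ and
$$
\varpi=\omega-\Omega_1j_1-\Omega_2j_2+mQr_+^2/{\cal Z}.
$$
Here $\Omega_1,\Omega_2$ are the angular velocities of the horizon in the
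coordinates $t,\phi_1,\phi_2$. The temperature is
$T=r_+{\cal P}'(s_+)/2\pi{\cal Z}$. For each $j_1,j_2$ we exclude the single
frequency at which $\varpi=0$. At $X=0$ and $P_x+W_x=0$ the right-hand side of
(\ref{ode}) equals $-w_x\Psi$. Hence there is a Frobenius solution
$$
\Psi_{in}=(s-s_+)^{\delta}\left[\binom{e-i\lambda r_+}{\nu+iK/r_+}
+O(s-s_+)\right],\qquad \delta=-\frac{i\varpi}{4\pi T},
$$
and it meets both regularity conditions. Its complex conjugate is an
independent solution. Since $\Psi_\pm$ are real,
$\Psi_\pm=\bar C_\pm\Psi_{in}+C_\pm\bar\Psi_{in}$ with $C_\pm\ne0$. Thus the
regular solution exists, and $g=-C_+/C_-$.

We can now allow $a^2=b^2$, which includes the static black hole. The
coordinate $y$ degenerates there. However, the background, the operators
(\ref{LN}), the system (\ref{rad}) and the expression (\ref{glob}), in the
original or in ingoing coordinates, all depend smoothly on $a$ and $b$. So
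(\ref{NL}) and (\ref{basis}) persist. Approach the given point through values
with $a^2\neq b^2$. The spectral projector of $H$ onto a small interval around
a limiting eigenvalue converges. By elliptic estimates, the finitely many $E_I$
in its range converge along a subsequence, with all derivatives, to a basis of
joint eigenforms of the limiting eigenspace. For these forms (\ref{glob})
solves (\ref{eq}) by continuity, with the same regularity conditions.

Solutions outside our ansatz cannot change the response. Indeed, let $B$ be any
solution with given $\omega,j_1,j_2$ that is smooth on the future horizon and
has no source, so that its pull-back behaves as $r^{-m}e^{-i\omega t}B^-[E']$.
Let $B_I$ be the solution (\ref{glob}) built from $E_I$, with the same
$j_1,j_2$, and from $\bar\Psi_{in}$. By (\ref{eq}) the stationary four-form
$\bar B_I\w B$ is closed, so its flux per unit time through a surface of
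constant $r$ does not depend on $r$. Near the horizon the flux is
$(s-s_+)^{2\delta}$ times a function continuous at $s_+$. As $\delta$ is
imaginary and nonzero, the flux must vanish. At infinity it is a nonzero
multiple of $\int\bar E_I\w\star E'$. Completeness then gives $E'=0$.

It remains to compute $C_+/C_-$. We use the method of Sch\"afke and Schmidt
\cite{SchS}; recursions were applied to thermal correlators in \cite{RY}. Put
$$
\xi=\frac{s_+-s_0}{s-s_0},\quad z=\frac{s_--s_0}{s_+-s_0},\quad
{\cal M}_\pm=\frac{{\cal M}(s_\pm)}{2{\cal P}'(s_\pm)},\quad
{\cal M}_\infty=\frac12\begin{pmatrix}0&m^2\\1&0\end{pmatrix}.
$$
Then $0<z<1$, and (\ref{rad}) becomes
$$
\frac{d\Psi}{d\xi}=\Big(-\frac{{\cal M}_\infty}{\xi}+\frac{{\cal M}_+}{\xi-1}
+\frac{{\cal M}_-}{\xi-1/z}\Big)\Psi .
$$
Substituting $\Psi_\pm=(s-s_0)^{\pm m/2}\sum_kc_k^\pm\xi^k$, we obtain
\be\la{rec}
\Big(k\mp\frac m2+{\cal M}_\infty\Big)c_k^\pm
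=-\sum_{l=0}^{k-1}\big({\cal M}_++z^{k-l}{\cal M}_-\big)c_l^\pm,\qquad
c_0^\pm=\binom{1}{\pm1/m}.
\ee
For integer $m$ the series in $\Psi_+$ acquires the extra term
$\ell\log\xi\sum_kc_k^-\xi^{k+m}$. This adds $-\ell c_{k-m}^-$ to the
right-hand side of the equation for $c_k^+$ when $k\ge m$. The equation with
$k=m$ determines $\ell$, and we choose $c_m^+$ proportional to $c_0^+$.

The only singularity of $\sum_kc^\pm_k\xi^k$ in the closed unit disc is
$\xi=1$. Near it this function equals
$(1-\xi)^\delta f_1+(1-\xi)^{-\delta}f_2$ with holomorphic $f_1,f_2$. Under
these conditions Darboux's theorem \cite{FS} gives
$$
c_k^\pm=\frac{k^{-\delta-1}}{\Gamma(-\delta)}f_1(1)
+\frac{k^{\delta-1}}{\Gamma(\delta)}f_2(1)+O(k^{-2}).
$$
The form $\Pi$ annihilates $f_1(1)$, while $\Pi(f_2(1))$ equals
$(s_+-s_0)^{\mp m/2}C_\pm$ times a nonzero factor common to both signs. The
logarithmic term changes neither value, since it vanishes at $\xi=1$.

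The boundary term of \cite{AF} pairs the source with the response, and
$(B^+[E]_{ij})^*B^-[E']^{ij}=4\bar E\cdot E'$. We have thus arrived at our main
result. {\it For every non-extremal black hole (\ref{bh}), every $m>0$ and real
$\omega$ with $\varpi\ne0$, the retarded two-point function of ${\cal O}$ is
diagonal in the basis (\ref{basis}). Up to the normalization of ${\cal O}$, and
up to contact terms for integer $m$, it equals}
\be\la{main}
G_R(\omega)=\sum_Ig_I\,E_I\otimes\bar E_I,\qquad
g_I=-(s_+-s_0)^m\lim_{k\to\infty}\frac{\Pi(c_k^+)}{\Pi(c_k^-)},
\ee
{\it where $\Pi$ and $c_k^\pm$ are given by (\ref{pi}) and (\ref{rec}) with
$\lambda=\lambda_I$, $\nu=\nu_I$. The limit is finite and is approached with an
error $O(1/k)$.}

The sign of the spectral density follows from (\ref{rad}). Since ${\cal M}$ is
real and traceless, ${\rm Im}(R\bar U)$ is constant. Evaluating it on
$\Psi_++g\Psi_-=C\Psi_{in}$ at infinity and at the horizon, we find
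$$
{\rm Im}\,g=\frac{m{\cal Z}}{2r_+}\,|C|^2\,\varpi .
$$
Every mode is therefore absorbed for $\varpi>0$, and the flux changes sign at
the superradiant threshold $\varpi=0$.

As a check, take $a=b=Q=M=0$ and non-integer $m$, and require regularity at
$r=0$ in place of the horizon condition. Now $L$ is the curl on the round
sphere and $2mN$ is the gradient of the divergence. Longitudinal harmonics have
$\lambda=0$ and $2m\nu=-l(l+2)$, while transverse ones have $\nu=0$ and
$\lambda=\pm(l+1)$, with $l\geq1$. The regular solutions of (\ref{rad}) are,
respectively,
\begin{align*}
R&=s^{\frac{l+2}2}(1+s)^{\frac\omega2}\,
F\big(\tfrac{l+2+\omega-m}{2},\tfrac{l+2+\omega+m}{2};l+2;-s\big),\\
R+mU&=s^{\frac{l+1}2}(1+s)^{\frac\omega2}\,
F\big(\tfrac{l+1+\omega-m}{2},\tfrac{l+3+\omega+m}{2};l+2;-s\big).
\end{align*}
In the transverse case $\Psi_-$ has
$R+mU\simeq\frac{(\lambda-\omega)^2-m^2}{2m(m+1)}\,r^{-m-2}$. The expansion of
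the hypergeometric functions at infinity then gives
\begin{align*}
g_\parallel&=\frac{\Gamma(-m)}{\Gamma(m)}\,
\frac{\Gamma(\frac{l+2+m+\omega}2)\,\Gamma(\frac{l+2+m-\omega}2)}
{\Gamma(\frac{l+2-m+\omega}2)\,\Gamma(\frac{l+2-m-\omega}2)},\\
g_\pm&=-\frac{\Gamma(-m)}{\Gamma(m)}\,
\frac{\Gamma(\frac{l+3+m\pm\omega}2)\,\Gamma(\frac{l+1+m\mp\omega}2)}
{\Gamma(\frac{l+1-m\pm\omega}2)\,\Gamma(\frac{l+3-m\mp\omega}2)} .
\end{align*}
For large $l$ and $\omega$ with $k^2=l^2-\omega^2>0$, these tend to
$\frac{\Gamma(-m)}{\Gamma(m)}(k/2)^{2m}$ times $1$ and
$-(\lambda+\omega)/(\lambda-\omega)$, respectively. Reflection along the
four-momentum $k_i$ maps the plane wave $B^+[E]$ to $B^-[E]$ times exactly
these two factors. Hence in the flat limit
$$
B^-_{ij}=\frac{\Gamma(-m)}{\Gamma(m)}\Big(\frac k2\Big)^{2m}
\Big(B^+_{ij}+2\,\frac{(k_iB^+_{jl}-k_jB^+_{il})k^l}{k^2}\Big).
$$
This is the non-analytic term found in \cite{AF}, with the same coefficient.

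Note that (\ref{sol}) holds for either sign of $m$. For $A=0$ a solution of the
second-order equation $(*d)^2B=-m^2B$ is a sum of solutions of (\ref{eq}) with
masses $m$ and $-m$. So the ordinary massive two-form on Kerr-$AdS_5$ is
separated as well.

Finally, we state what has not been shown. Formula (\ref{main}) gives the
response to finite combinations of the $E_I$, which are dense among all
sources; we have not studied the convergence of infinite mode sums. For $Q\ne0$
the separation uses the charge-to-mass ratio in (\ref{eq}). We have matched
this coupling to supergravity for $m=1$, but have not derived it from ten
dimensions for the higher Kaluza-Klein modes. For $Q=0$ the charge plays no
role.

\end{document}
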